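\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\mathsf{Cap}}
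\newcommand{\step}[1]{\par\medskip\noindent\underline{STEP #1}:\ }

\title{A Wiener test for the conservative random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conservative random walk of Engl\"ander and Volkov \cite{EV} picks a fresh direction at time $n$ with probability $p_n$, and otherwise goes straight on. We give a necessary and sufficient condition for its recurrence on $\Z^2$, for sequences $p_n$ that may oscillate irregularly. Let $v_n$ be the sum of the first $n$ ``mean free paths.'' In the diffusive regime, and under a non-lattice condition, the walk is recurrent if and only if simple random walk on $\Z^3$ visits the set $\{(v_n,0,0):n\ge1\}$ infinitely often. The main step is to show that the expected number of sites visited during any set of times is comparable to a Newtonian capacity.

It follows that the monotonicity problem of \cite{EV} has a negative answer: there is a decreasing one-parameter family of sequences which is recurrent at exactly one, interior, value of the parameter. We also prove a zero--one law for all sequences: either the walk tends to infinity, or the edges that it uses infinitely often form a square grid.
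\end{abstract}

\noindent\textbf{Keywords:} conservative random walk, coin-turning, recurrence, transience, Wiener's test, capacity, range, time-inhomogeneous Markov chains.

\noindent\textbf{AMS subject classification:} 60G50, 60J10, 60J45, 60F20.

\tableofcontents

\section{Introduction}

This paper takes up P\'olya's question for a planar walk whose tendency to turn varies with time, possibly in a very irregular way. The answer turns out to be a test of the kind that decides whether a subset of $\Z^3$ is recurrent.

A few conventions are needed. The letters $c,C$ stand for positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Time intervals are intervals of integers, and $\D:=\{1,2,4,8,\dots\}$. Integrals over the torus $\T:=[-\pi,\pi]^2$ and its subsets are taken with respect to the uniform probability measure on $\T$.

\subsection{The conservative random walk in the plane}

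Fix numbers $p_n\in[0,1]$, $n\ge1$, with $p_1=1$, and write $p(I):=\sum_{n\in I}p_n$. Let $\eta_n$ be Bernoulli$(p_n)$ and let $\kappa_n$ be uniform on the four unit vectors of $\Z^2$. All these variables are independent, and $\F_n$ is generated by those with index at most $n$. When $\eta_n=1$ we say that $n$ is an \emph{update time}.

\begin{definition}[Conservative random walk, \cite{EV}]
Put $Y_n:=\kappa_n$ if $\eta_n=1$, and $Y_n:=Y_{n-1}$ otherwise. The walk is $S_n:=Y_1+\dots+Y_n$. It is \textbf{recurrent} if $\P(S_n=\mathbf0\text{ i.o.})=1$, and \textbf{strongly transient} if $|S_n|\to\infty$ a.s.
\end{definition}

A summable sequence gives an eventually straight path, so we assume $\sum p_n=\infty$ throughout. The update times then cut $\N$ into finite \emph{runs}, each beginning with an update. Their lengths are denoted by $a_1,a_2,\dots$ and their directions by $\xi_1,\xi_2,\dots$. We write $\E^\eta$ for expectation given all the update times. Under it, the $\xi_k$ are i.i.d.\ and uniform.

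Three of the questions raised in \cite[Sections 1.3 and 6]{EV} concern us here.
\begin{itemize}
\item Is a walk that is not recurrent necessarily strongly transient?
\item Which sequences are recurrent? The case $p_n\sim1/\ln n$ is singled out there, and non-monotone sequences are left for future work.
\item Does strong transience persist when the $p_n$ are made smaller?
\end{itemize}

\subsection{The clock of the walk and its capacity}

\begin{definition}[Mean free path, clock, capacity]
The \textbf{mean free path} at time $n$ and the \textbf{clock} are the integers
\[
\lambda_n:=\min\Big\{h\ge1:\sum_{i\ge1,\ |i-n|<h}p_i\ge1\Big\},\qquad v_n:=\lambda_1+\dots+\lambda_n .
\]
A \emph{weight} is a finitely supported sequence $\mu_n\ge0$; we put $|\mu|:=\sum\mu_n$ and $\|\mu\|^2:=\sum\mu_n^2$. The \textbf{energy} of $\mu$ and the \textbf{capacity} of a finite set $A\subset\N$ are
\[
\En(\mu):=\sum_{m,n}\frac{\mu_m\mu_n}{1+|v_m-v_n|},\qquad
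\Capa(A):=\max_\mu\frac{|\mu|^2}{\En(\mu)},
\]
the maximum being over non-zero weights on $A$, and $\Capa(\emptyset):=0$. Finally,
\[
J_k:=\{n:\ 2^k\le v_n<2^{k+1}\}.
\]
\end{definition}

If $p_n$ varies slowly, then $\lambda_n\asymp1/p_n$. For every sequence, the clock measures the spread of the walk: by Lemma~\ref{lem:clock},
\begin{equation}\label{eq:clock}
\E|S_n|^2\ge v_n/3,\qquad \E|S_n-S_m|^2\le C(v_n-v_m)\quad(0\le m\le n),
\end{equation}
with an absolute constant $C$.

The Green function of simple random walk on $\Z^3$ is comparable to $1/(1+|x-y|)$. Hence $\Capa(A)$ is comparable to the Newtonian capacity of $\{(v_n,0,0):n\in A\}$. Wiener's test, in the form due to It\^o and McKean (\cite{IM}, \cite[\S26]{Spitzer}), therefore says the following for any $A\subset\N$. Simple random walk on $\Z^3$ visits $\{(v_n,0,0):n\in A\}$ infinitely often with probability one or zero, according to whether
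\begin{equation}\label{eq:W}
\mathsf W(A):=\sum_{k\ge0}2^{-k}\,\Capa(A\cap J_k)
\end{equation}
is infinite or finite. Our main result is that the same series decides the recurrence of $S$.

\subsection{Diffusive and non-lattice sequences}

\begin{definition}[Conditions on the sequence]
The sequence is \textbf{diffusive} if
\begin{equation}\label{D}\tag{D}
p_n>0\ \text{ for all $n$,}\qquad p_n^2\,v_n\to\infty .
\end{equation}
It is \textbf{non-lattice} if there is a $K\ge1$ such that, for every interval $I$,
\begin{equation}\label{N}\tag{N}
p(I)\ge K\quad\Longrightarrow\quad\sum_{n:\ n,n+1\in I}\min(p_n,p_{n+1})\ge1 .
\end{equation}
\end{definition}

\begin{remark}
(i) Condition \eqref{D} says that $1/p_n$ is negligible compared with the standard deviation of $S_n$. It holds for every positive sequence with $p_n\sqrt n\to\infty$, however irregular, and also when $p_n\asymp n^{-\gamma}$ with $0\le\gamma<1$. Since $v_n\le n^2$, it implies $np_n\to\infty$.

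(ii) Condition \eqref{N} prevents the updates from being confined to an arithmetic progression for a long time. It holds if $\sum|p_{n+1}-p_n|<\infty$. It also holds if $p_{n+1}/p_n$ is bounded above, or bounded away from zero.

(iii) Neither condition can be omitted from the test; see Section~\ref{sec:sharp}.\hfill$\diamond$
\end{remark}

\subsection{Related results in the literature}

We go through the relevant work in the order in which it appeared. Dvoretzky and Erd\H os \cite{DE} showed that planar simple random walk visits of order $n/\ln n$ sites in $n$ steps. It\^o and McKean \cite{IM} brought Wiener's test to the lattice, and Lamperti \cite{Lamperti} extended it to a class of Markov chains. McKean \cite{McKean} and Erd\H os \cite{Erdos} proved that the primes, placed on an axis, are a recurrent set in $\Z^3$. Series criteria for recurrent sets were investigated by Bucy \cite{Bucy}.

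The closest precedent for our test is due to Benjamini, Pemantle and Peres \cite{BPP}. They proved that a homogeneous, aperiodic planar walk with mean zero and finite variance is at the origin at infinitely many times of a set $A$ exactly when a three-dimensional walk visits infinitely often a copy of $A$ on an axis. This corresponds to the clock $v_n=n$. Their proof rests on the pointwise estimate $\P(S_m=S_n)\asymp1/(1+|m-n|)$. We borrow their first entrance and second moment arguments. The pointwise estimate, however, has no analog for irregular sequences, and most of our work goes into replacing it. The same authors gave recurrence criteria for some inhomogeneous walks in \cite{BPP2}.

The one-dimensional coin-turning walk was studied in \cite{EVW}. For the planar walk, Engl\"ander and Volkov \cite{EV} proved recurrence when $p_n$ is constant. They proved strong transience when $p_n<n^{-1/2-\eps}$, and also for regular sequences such as $n^{-\gamma}$, $0<\gamma<1$. Dolgopyat and Sarig \cite{DS} developed local limit theorems for inhomogeneous Markov chains. We use Fourier transfer operators as they do, but their assumption of uniform ellipticity fails when $p_n\to0$. Bhattacharya and Volkov \cite{BV} obtained transience of two continuous-time versions of the walk with turning rate $(\ln t)^{-\beta}$, $\beta>2$. Walks with prescribed step lengths, where arithmetic effects like those of Section~\ref{sec:sharp} are prominent, are the subject of \cite{BV2,BCJ}.

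\subsection{Outline}

Section~\ref{sec:01} proves the zero--one law for arbitrary sequences (Theorem~\ref{thm:01}). Section~\ref{sec:range}, the core of the paper, shows that the expected range is comparable to capacity (Theorem~\ref{thm:range}). In Section~\ref{sec:test} we deduce that under \eqref{D} and \eqref{N} the walk is recurrent if and only if $\mathsf W(\N)=\infty$ (Theorem~\ref{thm:main}). Section~\ref{sec:mono} disproves monotonicity (Theorem~\ref{thm:mono}) and shows that both conditions are needed. Section~\ref{sec:open} lists some open problems, and four technical lemmas are proved in the Appendix.

\section{Arbitrary sequences; a zero--one law}\label{sec:01}

Call an integer $g\ge1$ a \emph{period} of the sequence if $\sum_{n\not\equiv b\ (\mathrm{mod}\ g)}p_n<\infty$ for some $b$. Thus $1$ is always a period, and under \eqref{D} it is the only one. Let $\G$ be the set of undirected edges that the walk traverses infinitely often.

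\begin{theorem}[Dichotomy]\label{thm:01}
For every sequence $\{p_n\}$, exactly one of the following holds.
\begin{itemize}
\item[(a)] The walk is strongly transient.
\item[(b)] The sequence has a largest period $g$. Almost surely, $\G$ is the grid formed by the vertical lines $x_1\equiv b_1$ and the horizontal lines $x_2\equiv b_2\pmod g$, for some random $b_1,b_2$. Moreover, $\P(S_n=\mathbf0\text{ i.o.})>0$.
\end{itemize}
In particular, if $1$ is the only period, then either the walk is strongly transient or it a.s.\ visits every site infinitely often.
\end{theorem}

\begin{proof}
\step{ONE} We show that $\G$ is a.s.\ a union of full lines. Let $x$ be an endpoint of an edge $e\in\G$. If the walk updates its direction at $x$ infinitely often, then all four edges at $x$ are in $\G$, by the conditional Borel--Cantelli lemma. Otherwise the walk eventually goes straight through $x$ at each visit. In both cases the edge that continues $e$ beyond $x$ is in $\G$.

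Let $H\subset\Z$ be the set of heights of the horizontal lines in $\G$. By symmetry, the corresponding set for the vertical lines has the same law.

\step{TWO} We show that $H$ is a.s.\ symmetric about each of its points. Fix $b,h\in\Z$. Suppose that the $n$th step is horizontal and is taken at height $b$. Then the reflection in the line $x_2=b$ fixes $(S_n,Y_n)$, and so it preserves the conditional law of the future. At such a time,
\[
\P(h\in H\mid\F_n)=\P(2b-h\in H\mid\F_n).
\]
On $\{b\in H\}$ this happens for infinitely many $n$. L\'evy's zero--one law then gives $\1\{h\in H\}=\1\{2b-h\in H\}$ a.s.\ on that event.

Consequently $H$ is empty, or a single point, or a coset of $g\Z$, where $g$ is the least distance between two of its points. Changing finitely many of the pairs $(\eta_n,\kappa_n)$ only translates $H$. By Kolmogorov's zero--one law, one and the same alternative holds a.s., and $g$ is not random. If $H$ is empty, we are in case (a).

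\step{THREE} Assume that $H$ is not empty. Let $t\in\R$ be such that $\chi:=e^{\ii tb}$ does not depend on the choice of $b\in H$. We claim that
\begin{equation}\label{eq:cos}
\cos(ta_k)\to1\quad\text{a.s.}
\end{equation}
Condition on the update times. Let $\chi_k$ be defined like $\chi$, for the walk that starts at $\mathbf0$ and performs only the runs after the $k$th. Then $\chi=\exp(\ii t\sum_{j\le k}a_j\xi_j^{(2)})\chi_k$, where $\xi_j^{(2)}$ is the vertical component of $\xi_j$. Also, $\chi_k$ is independent of $\xi_1,\dots,\xi_k$. Hence
\[
|\E^\eta\chi_k|=|\E^\eta(\chi\mid\xi_1,\dots,\xi_k)|\to1,\qquad
\E^\eta\chi_{k-1}=\frac{1+\cos(ta_k)}2\,\E^\eta\chi_k,
\]
and \eqref{eq:cos} follows.

If $H$ were a single point, then \eqref{eq:cos} would hold for every $t$. This contradicts $\int_0^{2\pi}\E\cos(ta_k)\dd t=0$. So $H$ is a coset of $g\Z$, and $\G$ is a grid of mesh $g$. Taking $t=2\pi/g$, we see that $g$ divides all but finitely many $a_k$. By the second Borel--Cantelli lemma, $g$ is a period. Conversely, any period $g'$ a.s.\ divides all but finitely many $a_k$. Then $H$ lies in a coset of $g'\Z$, and so $g'$ divides $g$.

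Finally, choose $b$ and $n_0$ such that $\sum_{n>n_0,\ n\not\equiv b\ (\mathrm{mod}\ g)}p_n<1$. With positive probability the first $n_0$ steps are horizontal and all later update times are congruent to $b$. On this event every vertical run has length divisible by $g$. Therefore $H=g\Z$, and $\mathbf0$ lies on the grid.
\end{proof}

\begin{example}[An intermediate probability]
Let $p_n=0$ for even $n\ge4$, and $p_n=1$ otherwise. The run lengths are $1,1,2,2,2,\dots$. With probability $1/2$ both coordinates of $S_2$ are odd, and the origin is never visited again. Otherwise $S_{2n}$, $n\ge1$, is a simple random walk on $2\Z^2$. Hence $\P(S_n=\mathbf0\text{ i.o.})=1/2$. A similar example on $\Z$ appears in \cite{BCJ}.
\end{example}

\section{The range; comparison with capacity}\label{sec:range}

For a finite set of times $A$, let $R(A)$ be the number of distinct sites among $S_n$, $n\in A$.

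\begin{theorem}[Range and capacity]\label{thm:range}
There is an absolute constant $C$ such that, for every sequence $\{p_n\}$ and every finite $A\subset\N$,
\[
\E R(A)\le C\,\Capa(A).
\]
Under \eqref{N} we also have $\E R(A)\ge c\,\Capa(A)$, where $c>0$ depends only on $K$.
\end{theorem}

For $p_n\equiv1$ and $A=[1,n]$, this is the order $n/\ln n$ found in \cite{DE}.

\subsection{Preparation: collision energy and transfer operators}

Put $u(m,n):=\P(S_m=S_n)$. By rotational symmetry,
\begin{equation}\label{eq:markov}
\P(S_n=S_m\mid\F_m)=u(m,n),\qquad m\le n.
\end{equation}
The \emph{collision energy} of a weight $\mu$ is
\[
U(\mu):=\sum_{m,n}\mu_m\mu_nu(m,n)=\int_\T\E\Big|\sum_n\mu_ne^{\ii\theta\cdot S_n}\Big|^2\dd\theta .
\]
Both $U(\mu)$ and $\En(\mu)$ are at least $\|\mu\|^2$.

\begin{lemma}[Range and collision energy]\label{lem:RU}
{\rm(i)} Every weight $\mu$ on $A$ satisfies $|\mu|^2\le U(\mu)\,\E R(A)$.

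{\rm(ii)} There is a weight $\nu$ on $A$ with $|\nu|=\E R(A)$ and $U(\nu)\le2|\nu|$.
\end{lemma}

\begin{proof}
(i) The function $L(x):=\sum_n\mu_n\1\{S_n=x\}$ has sum $|\mu|$ and is supported on at most $R(A)$ sites. So $|\mu|\le R(A)^{1/2}(\sum_xL(x)^2)^{1/2}$. Take expectations and apply the Cauchy--Schwarz inequality.

(ii) For $m\in A$, let $\nu_m$ be the probability that $S_m\ne S_l$ for all $l\in A$ with $l<m$. Then $|\nu|=\E R(A)$. For $n\in A$, decompose according to the first $m\in A$ with $S_m=S_n$. By \eqref{eq:markov}, $\sum_{m\le n}\nu_mu(m,n)=1$. Multiply by $\nu_n$ and sum over $n$.
\end{proof}

Theorem~\ref{thm:range} follows at once from this lemma and the next two propositions.

\begin{proposition}[Lower bound]\label{prop:lower}
For every sequence and every weight, $U(\mu)\ge c\,\En(\mu)$ with an absolute constant $c$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
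Under \eqref{N}, every weight satisfies $U(\mu)\le C\,\En(\mu)$, where $C$ depends only on $K$.
\end{proposition}

Neither inequality holds term by term, even when $n-m$ is even. One very long run between $m$ and $n$ can make $u(m,n)$ vanish. Two such runs of equal length cancel with probability $1/4$, no matter how much they advance the clock. It is only as quadratic forms on weights that the two kernels are comparable.

We need some Fourier notation. Let
\[
\phi(\theta):=\frac{\cos\theta_1+\cos\theta_2}2,\qquad\sigma(\theta):=\sqrt{1-\phi(\theta)^2},
\]
and let $|\theta|_*$ be the distance from $\theta$ to the lattice $\{\pi(j,k):\ j+k\text{ even}\}$. Then
\begin{equation}\label{eq:sigma}
\sigma(\theta)^2\ge\tfrac12(\sin^2\theta_1+\sin^2\theta_2),\qquad\sigma(\theta)\asymp|\theta|_*,\qquad
\cos t\ge e^{-t^2}\ \ (|t|\le1).
\end{equation}
For an interval $I=(m,n]$ with $m\ge1$, define an operator on functions of the direction by
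\[
T_I(\theta)f(y):=\E\big[e^{\ii\theta\cdot(S_n-S_m)}f(Y_n)\mid Y_m=y\big].
\]
Norms of such functions and operators refer to $L^2$ of the uniform law on the four directions. Each $T_I(\theta)$ is a contraction, and $T_{I\cup I'}=T_IT_{I'}$ when $I'$ immediately follows $I$.

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We condition on the update times, and write $U^\eta$ for the conditional collision energy. Let $V(m,n):=\E^\eta|S_n-S_m|^2$. For $m\le n$, this is the sum of the squared lengths of the pieces into which the runs cut $(m,n]$. We will show that
\begin{equation}\label{eq:quenched}
\sum_{m,n}\frac{\mu_m\mu_n}{1+V(m,n)}\le C\,U^\eta(\mu).
\end{equation}
The proposition then follows by taking expectations and using Jensen's inequality and \eqref{eq:clock}.

\step{ONE} We start with a martingale decomposition. Let $\tau_k:=a_1+\dots+a_k$ and, for fixed $\theta$,
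\[
F:=\sum_n\mu_ne^{\ii\theta\cdot S_n},\qquad
H_k:=\sum_{t=1}^{a_k}\mu_{\tau_{k-1}+t}\,e^{\ii t\theta\cdot\xi_k}.
\]
Define the real numbers
\[
h_k:=\E^\eta H_k=\sum_{t=1}^{a_k}\mu_{\tau_{k-1}+t}\,\phi(t\theta),\qquad
\phi_k:=\phi(a_k\theta),\qquad
G_k:=\sum_{l>k}h_l\prod_{k<i<l}\phi_i ,
\]
with the conventions $a_0=\infty$ and $\phi_0=h_0=0$. Note that $G_0=\E^\eta F$ and $G_{k-1}=h_k+\phi_kG_k$. When $\xi_k$ is revealed, the conditional expectation of $F$ changes by
\[
\Delta_k=e^{\ii\theta\cdot S_{\tau_{k-1}}}\big[(H_k-h_k)+(e^{\ii a_k\theta\cdot\xi_k}-\phi_k)G_k\big].
\]
Therefore $(1-\phi_k^2)G_k^2\le2\E^\eta|\Delta_k|^2+2\E^\eta|H_k-h_k|^2$. Put $g_k:=(1-\phi_k^2)(G_k^2+h_k^2)$. By orthogonality,
\[
\sum_{k\ge0}g_k\le2\E^\eta|F|^2+2\sum_{k\ge1}\E^\eta|H_k|^2 .
\]
A run visits distinct sites, so Parseval's identity gives $\sum_k\int_\T|H_k|^2\dd\theta=\|\mu\|^2\le U^\eta(\mu)$. Hence
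\begin{equation}\label{eq:g}
\int_\T\sum_{k\ge0}g_k\dd\theta\le4U^\eta(\mu).
\end{equation}

\step{TWO} We estimate the contribution to \eqref{eq:g} of each of the disjoint squares $\Theta_r:=(\frac1{2r},\frac1r]^2$, $r\in\D$. Fix $r$. Call a run \emph{short} if its length is at most $r$, and \emph{long} otherwise. Let
\[
x_k:=r^{-2}\sum_{i=1}^k\min(a_i,r)^2,\qquad P_s:=\{k:\ a_k\le r,\ s<x_k\le s+1\},\quad s=0,1,\dots
\]
A long run increases $x$ by $1$. So $P_s$ consists of consecutive runs, and their squared lengths add up to at most $2r^2$. Write $\mu(P_s)$ for the total weight of the times in these runs.

Suppose that $P_s=\{j,\dots,k\}$ is not empty. Let $L=\{j',\dots,j-1\}$ and $L'=\{k+1,\dots,k'\}$ be the shortest sets of these forms over which $\min(a_i,r)^2$ sums to at least $r^2$. The first one exists because $a_0=\infty$. Take $i\in L$, $i'\in L'$ and $\theta\in\Theta_r$. All runs strictly between $i$ and $i'$ are short, and their squared lengths add up to at most $4r^2$. By \eqref{eq:sigma}, their $\phi_l$ are positive with product at least $e^{-4}$, and each of their $h_l$ is at least $e^{-1}$ times the weight of the run. Iterating the recursion for $G$ from $i$ to $i'$, we obtain
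\[
|G_i|+|h_{i'}|+|G_{i'}|\ge e^{-5}\mu(P_s).
\]
Thus the inequality $G_l^2+h_l^2\ge c\,\mu(P_s)^2$ holds either for all $l\in L$ or for all $l\in L'$. It follows, by \eqref{eq:sigma} again, that
\[
\sum_{l\in L\cup L'}g_l\ge c\,\mu(P_s)^2X_L(\theta_1)X_{L'}(\theta_2),\qquad\text{where }
X_L(t):=\min\Big(1,\sum_{l\in L}\sin^2(a_lt)\Big),
\]
and $X_L:=1$ if $0\in L$.

The average of $X_L$ over $(\frac1{2r},\frac1r]$ is at least $c$. Indeed, if all runs in $L$ are short, then $\sin^2(a_lt)\ge ca_l^2/r^2$ there. If one of them is long, use the fact that the average of $\sin^2$ over any interval of length at least $1/2$ is at least $c$. The same applies to $L'$. Hence
\[
\int_{\Theta_r}\sum_{l\in L\cup L'}g_l\dd\theta\ge c\,r^{-2}\mu(P_s)^2 .
\]
Every $l\in L\cup L'$ has $|x_l-s|\le3$, so a given $l$ serves at most seven values of $s$. Summing over $s$ and $r$ (the sets $P_s$ depend on $r$), we get from \eqref{eq:g} that
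\begin{equation}\label{eq:pieces}
\sum_{r\in\D}r^{-2}\sum_s\mu(P_s)^2\le C\,U^\eta(\mu).
\end{equation}

\step{THREE} For fixed $r$, cut each long run into intervals with lengths in $[r,2r)$. Together with the time intervals covered by the non-empty $P_s$, they partition $\N$. Suppose that $V(m,n)<r^2$. Then no part of a long run lies strictly between the parts containing $m$ and $n$, and at most two of the $P_s$ do. Therefore
\[
\sum_{m,n}\mu_m\mu_n\1\{V(m,n)<r^2\}\le7\sum_{\text{parts }I}\mu(I)^2\le7\sum_s\mu(P_s)^2+14\,r\|\mu\|^2 .
\]
Since $(1+V)^{-1}\le4\sum_{r\in\D}r^{-2}\1\{V<r^2\}$, this bound and \eqref{eq:pieces} give \eqref{eq:quenched}.
\end{proof}

\subsection{Proof of the upper bound}

We will use Esseen's inequality \cite{Esseen}: if $q$ is a finite positive measure on $\R$ and $w>0$, then every interval of length $w$ has $q$-measure at most $Cw\int_{|t|\le1/w}|\hat q(t)|\dd t$.

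\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Constants in this proof may depend on $K$. Cut $\N$ into consecutive intervals $I_1,I_2,\dots$, called \emph{cells}, with $K\le p(I_k)<K+1$. Put
\[
\ell_k:=|I_k|,\qquad\ell_k^*:=\ell_{k-1}+\ell_k+\ell_{k+1},\qquad
\alpha_k:=\sum_{n\in I_k}\mu_n,\qquad\beta_k:=\Big(\sum_{n\in I_k}\mu_n^2\Big)^{1/2},
\]
where $\ell_0:=0$. Note that $\lambda_n\le\ell_k$ for $n\in I_k$. Let $U_{jk}$ be the part of $U(\mu)$ with $m\in I_j$ and $n\in I_k$.

The path during a cell consists of straight segments, whose expected number is at most $K+2$. Thus $\sum_{n\in I_k}u(m,n)\le K+2$ for every $m$, and $\sum_kU_{kk}\le C\|\mu\|^2$. It remains to bound $\sum_{j<k}U_{jk}$. We first assign a spatial scale $r$ to each pair $j<k$, and then sum over the pairs of each scale.

\step{ONE} We bound $U_{jk}$ for a fixed pair $j<k$. For $i\ge2$, choose independently one time in $I_{i-1}$ and one in $I_{i+1}$, with probabilities proportional to the $p_n$. Let $\zeta_i$ be the distance between them, so that $\ell_i\le\zeta_i\le\ell_i^*$.

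Apply Lemma~\ref{lem:contr} twice to $I_{i-1}\cup I_i\cup I_{i+1}$. The first time, let $\pi$ be the joint law of the two chosen times. The second time, let $\pi_{n,n+1}=\min(p_n,p_{n+1})$ and use \eqref{N}. The geometric mean of the two bounds is $\exp(-c\,\E\sigma(\zeta_i\theta)^2-c\,\sigma(\theta)^2)$. Triples whose indices $i$ are congruent modulo $3$ are disjoint, so their bounds multiply. Taking the geometric mean over the three classes and using \eqref{eq:sigma}, we find that
\begin{equation}\label{eq:rho}
\|T_{I_{j+1}\cup\dots\cup I_{k-1}}(\theta)\|\le\rho(\theta_1)\rho(\theta_2),\qquad
\rho(t):=\exp\Big(-c_0\sum_{i=j+2}^{k-2}\big[\sin^2t+\E\sin^2(\zeta_it)\big]\Big),
\end{equation}
with $c_0=c_0(K)>0$. Empty sums are zero. For $w\ge1$ set
\[
\Lambda(w):=w\int_{|t|\le\pi/(2w)}\rho(t)\dd t\le\pi,\qquad\Lambda:=\Lambda(1).
\]

Let $a:=\max I_j$ and $b:=\max I_{k-1}$. For two directions $y,y'$, consider the measure $q(z):=\P(S_b-S_a=z,\ Y_b=y'\mid Y_a=y)$. Its Fourier transform is bounded by $\rho(\theta_1)\rho(\theta_2)$. As $\rho$ is $\pi$-periodic, the restriction of $q$ to a horizontal or vertical line has a one-dimensional Fourier transform bounded by $\Lambda\rho(t)$. By Esseen's inequality, an axis-parallel segment of at most $w$ sites has $q$-measure at most $C\Lambda\Lambda(w)$.

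Apply the Markov property at times $a$ and $b$, and use this bound either for a single site or for each straight segment of the path in one of the two cells. For $m\in I_j$ and $n\in I_k$ we obtain
\[
u(m,n)\le C\Lambda^2,\qquad\sum_{n'\in I_k}u(m,n')\le C\Lambda\Lambda(\ell_k),\qquad\sum_{m'\in I_j}u(m',n)\le C\Lambda\Lambda(\ell_j).
\]
In particular, each row and each column of this matrix has Euclidean norm at most $C\Lambda^{3/2}$. By Schur's test, its operator norm is at most the geometric mean of the largest row sum and the largest column sum. Hence
\begin{equation}\label{eq:four}
U_{jk}\le C\min\Big\{\Lambda^2\alpha_j\alpha_k,\ \ \Lambda^{3/2}\alpha_j\beta_k,\ \ \Lambda^{3/2}\beta_j\alpha_k,\ \ \Lambda\,\Lambda\big(\min(\ell_j,\ell_k)\big)^{1/2}\beta_j\beta_k\Big\}.
\end{equation}

\step{TWO} We choose the scale of the pair. For $w\ge1$ and $r\in\D$ let
\[
B_w:=w^2+\sum_{i=j+2}^{k-2}\min(\ell_i,w)^2,\qquad
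W_r:=\sum_{i=j+2}^{k-2}\omega_i(r),\qquad
\omega_i(r):=\begin{cases}\ell_i^2,&\ell_i^*\le r;\\1,&\ell_i^*>r.\end{cases}
\]
Lemma~\ref{lem:KR} gives
\begin{equation}\label{eq:KR}
\int_{|t|\le\pi/(2w)}\rho(t)^{1/2}\dd t\le CB_w^{-1/2},\qquad\text{and so}\qquad\Lambda(w)\le Cw\,B_w^{-1/2}.
\end{equation}
On the shell $\frac\pi{4r}<|t|\le\frac\pi{2r}$, the $i$th bracket in \eqref{eq:rho} is at least $\omega_i(r)/(4r^2)$. So $\rho^{1/2}\le e^{-2c_1W_r/r^2}$ there, with $c_1:=c_0/16$. Let
\[
M:=\max_{r\in\D}B_r^{-1/2}e^{-c_1W_r/r^2},
\]
and call the smallest maximizer the \emph{scale} of the pair.

For an integer $h\ge0$, consider the shells with $4^h\le B_r<4^{h+1}$. On each of them $\rho^{1/2}\le\min(1,4^{h+1}M^2)$. By \eqref{eq:KR}, applied with the smallest of these $r$, the integral of $\rho^{1/2}$ over their union is at most $C2^{-h}$. Thus $\Lambda\le C\sum_h\min(2^{-h},2^hM^2)\le CM$. In other words, a pair of scale $r$ satisfies
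\begin{equation}\label{eq:scale}
\Lambda\le CB_r^{-1/2}e^{-c_1W_r/r^2}.
\end{equation}

\step{THREE} Fix $r$, and consider the pairs of scale $r$ with $\ell_j>r$ and $\ell_k>r$. Let $N$ be the number of $i\in[j,k]$ with $\ell_i>r$. Let $N_*\le N$ be the number with $\ell_i\ge w:=\min(\ell_j,\ell_k)$. Then $B_r\ge r^2N/4$, $B_w\ge w^2N_*/4$ and $W_r\ge N-4$. By \eqref{eq:four}, \eqref{eq:KR} and \eqref{eq:scale},
\[
U_{jk}\le C\,r^{-1}N^{-1/2}N_*^{-1/4}e^{-c_1N/r^2}\,\beta_j\beta_k .
\]
Arrange these coefficients in a matrix whose row index is the shorter cell of the pair (the left one in case of a tie) and whose column index is the other cell. In a fixed row, each value of $N_*$ occurs at most twice. So the row sum is at most
\[
Cr^{-1}\sum_{n\ge1}n^{-3/4}e^{-c_1n/r^2}\le Cr^{-1/2}.
\]
In a fixed column, each value of $N$ occurs at most twice. So the column sum is at most $Cr^{-1}\sum_nn^{-1/2}e^{-c_1n/r^2}\le C$. By Schur's test, these pairs contribute at most $Cr^{-1/4}\|\mu\|^2$, which is summable over $r\in\D$.

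\step{FOUR} Fix $r$ again, and let $\Sigma_r$ be the sum of $U_{jk}$ over the remaining pairs of scale $r$. Put $b_k:=\alpha_k$ if $\ell_k\le r$, and $b_k:=\sqrt r\,\beta_k$ if $\ell_k>r$. In both cases $b_k\le\sqrt r\,\beta_k$. Since $B_r\ge r^2$, the first three bounds in \eqref{eq:four}, together with \eqref{eq:scale}, give
\begin{equation}\label{eq:rest}
U_{jk}\le C\,r^{-2}(B_r/r^2)^{-3/4}e^{-c_1W_r/r^2}\,b_jb_k .
\end{equation}
Group the cells as follows. For $s=0,1,\dots$ let
\[
Q_s:=\Big\{k:\ s<r^{-2}\sum_{i=1}^k\min(\ell_i,r)^2\le s+1\Big\},\qquad
\bar b_s:=\sum_{k\in Q_s}b_k,\qquad w_s:=r^{-2}\sum_{k\in Q_s}\omega_k(r).
\]
Each $Q_s$ is a non-empty set of consecutive cells. As $1\le\omega_k(r)\le\min(\ell_k,r)^2$, we have $r^{-2}\le w_s\le2$. If $j\in Q_s$ and $k\in Q_t$, then $s\le t$ and
\[
B_r/r^2\ge\max(1,t-s-3),\qquad W_r/r^2\ge w_s+\dots+w_t-6 .
\]
Let $\Gamma$ be the symmetric matrix with $\Gamma_{st}:=(1+t-s)^{-3/4}e^{-c_1(w_s+\dots+w_t)}$ for $s\le t$. Then \eqref{eq:rest} yields $\Sigma_r\le Cr^{-2}\sum_{s,t}\Gamma_{st}\bar b_s\bar b_t$. By H\"older's inequality,
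\[
\sum_{t\ge s}\Gamma_{st}w_t^{1/3}\le\Big(\sum_{n\ge1}n^{-9/8}\Big)^{2/3}\Big(\sum_{t\ge s}w_te^{-3c_1(w_s+\dots+w_t)}\Big)^{1/3}\le C,
\]
because the last sum is at most $\int_0^\infty e^{-3c_1x}\dd x$. The same holds for the sum over $t\le s$. Using $2\bar b_s\bar b_t\le\bar b_s^2(w_t/w_s)^{1/3}+\bar b_t^2(w_s/w_t)^{1/3}$, we conclude that
\begin{equation}\label{eq:diag}
\Sigma_r\le Cr^{-2}\sum_s\bar b_s^2\,w_s^{-1/3}.
\end{equation}

Call the cell $k$ \emph{exceptional} if $\ell_k^*>r$. Either such a cell or one of its neighbors is longer than $r/3$, so each $Q_s$ contains at most $C$ exceptional cells. The other cells of $Q_s$ form at most $C$ stretches of consecutive cells. At the cost of a constant factor, we may treat the exceptional cells and the stretches separately in \eqref{eq:diag}.

An exceptional cell $k$ contributes at most $r^{-2}\cdot r\beta_k^2\cdot r^{2/3}=r^{-1/3}\beta_k^2$. In a stretch we have $b_k=\alpha_k$, and any two of its times $m,n$ satisfy
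\[
d_{mn}:=1+|v_m-v_n|\le\sum_{k\text{ in the stretch}}\ell_k^2\le r^2w_s\le2r^2 .
\]
In particular $w_s^{-1/3}\le r^{2/3}d_{mn}^{-1/3}$. Therefore
\[
\Sigma_r\le Cr^{-1/3}\|\mu\|^2+Cr^{-4/3}\sum_{m,n}\mu_m\mu_n\,d_{mn}^{-1/3}\,\1\{d_{mn}\le2r^2\}.
\]
The sum of $r^{-4/3}$ over those $r\in\D$ with $2r^2\ge d$ is at most $Cd^{-2/3}$. Hence $\sum_r\Sigma_r\le C\En(\mu)$, which finishes the proof.
\end{proof}

\section{The diffusive regime; Wiener's test}\label{sec:test}

Recall the series $\mathsf W$ from \eqref{eq:W}.

\begin{theorem}[Wiener's test]\label{thm:main}
Assume \eqref{D} and \eqref{N}.
\begin{itemize}
\item[(i)] If $\mathsf W(\N)=\infty$, then the walk a.s.\ visits every site infinitely often. If $\mathsf W(\N)<\infty$, then it is strongly transient.
\item[(ii)] Let $x\in\Z^2$, and let $A$ be any set of times of the same parity as $x_1+x_2$. Then
\[
\P(S_n=x\text{ for infinitely many }n\in A)=\begin{cases}1,&\mathsf W(A)=\infty;\\0,&\mathsf W(A)<\infty.\end{cases}
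\]
\end{itemize}
In particular, $S$ is recurrent if and only if simple random walk on $\Z^3$ visits $\{(v_n,0,0):n\ge1\}$ infinitely often. The assertions for a convergent series hold without \eqref{N}.
\end{theorem}

By Theorem~\ref{thm:range}, it is enough to prove the following.

\begin{proposition}[The test in terms of the range]\label{prop:test}
Assume \eqref{D} only. Then {\rm(i)} and {\rm(ii)} hold with $\mathsf W(A)$ replaced by $\sum_k2^{-k}\,\E R(A\cap J_k)$.
\end{proposition}

Two lemmas come before the proof. In both we assume \eqref{D} and write $q_n:=\min_{i\le n}p_i$. Since the $p_i$ are positive and $v_n$ increases to infinity, \eqref{D} implies $q_n^2v_n\to\infty$. Also $\lambda_n\le\lceil1/q_n\rceil\le2/q_n$, so $v_{n+1}/v_n\to1$.

\begin{lemma}[Decay of the transfer operators]\label{lem:decay}
There are an absolute constant $C$ and an integer $k_0$ with the following property. If $k_0\le j<k$ and the interval $I$ contains $J_{j+1}\cup\dots\cup J_{k-1}$, then
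\[
\|T_I(\theta)\|\le C(1+2^k|\theta|_*^2)^{-2}+C\,4^{-(k-j)} .
\]
\end{lemma}

\begin{proof}
Consider one block $J_i$ with $i$ large, and let $q:=q_{\max J_i}$. Then $q^22^i\to\infty$ as $i\to\infty$. Cut $J_i$ from the left into shortest intervals with $p$-mass at least $1$, again called cells, and a remainder. All of these have length at most $2/q$. The first cell, the last cell and the remainder contribute at most $12/q^2$ to $\sum_{n\in J_i}\lambda_n=(1+o(1))2^i$. Each of the other, \emph{inner}, cells contributes at most its squared length. So the squared lengths of the inner cells add up to at least $2^{i-1}$.

Take an inner cell of length $\ell$. Let $I^*$ be its union with its two neighbors, and let $\ell^*:=|I^*|$. We have $p(I^*)\le6$, and we claim that
\begin{equation}\label{eq:triple}
\|T_{I^*}(\theta)\|\le\exp\big(-c\,\ell^2\min(|\theta|_*,q)^2\big).
\end{equation}
Note that $|a\theta|_*=a|\theta|_*$ for every positive integer $a$ with $a|\theta|_*\le1$. If $\ell^*|\theta|_*\le1$, apply Lemma~\ref{lem:contr} with $\pi$ the law of two times chosen in the two neighbors, as in Step One of the preceding proof. Their distance lies in $[\ell,\ell^*]$, so \eqref{eq:triple} follows from \eqref{eq:sigma}. If $\ell^*|\theta|_*>1$, let $a:=\max(1,\lfloor1/(2|\theta|_*)\rfloor)$. Then $a\le\ell^*/2$ and $\sigma(a\theta)\ge c$. Lemma~\ref{lem:contr} with $\pi_{n,n+a}=q$ gives the bound $e^{-cq\ell^*}$. Since $q\ell^*\ge q^2\ell^2/2$, we again get \eqref{eq:triple}.

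Multiplying over disjoint triples, as for \eqref{eq:rho}, we obtain $\|T_{J_i}(\theta)\|\le\exp(-c2^i\min(|\theta|_*,q)^2)$. So there are an absolute constant $C_0$ and an integer $k_0$ such that
\[
\|T_{J_i}(\theta)\|\le1/4\qquad\text{whenever }i\ge k_0\text{ and }2^i|\theta|_*^2\ge C_0 .
\]
The number of such $i$ with $j<i<k$ is at least $\min\big(k-j,\log_2(2^k|\theta|_*^2/C_0)\big)-1$. As $\|T_I\|\le1$ in any case, the lemma follows.
\end{proof}

\begin{lemma}[Local estimate]\label{lem:local}
There are absolute constants $c,C$ such that, for every $m\ge1$ and $x\in\Z^2$,
\[
c/v_n\le\P(S_n=x\mid\F_m)\le C/v_n
\]
for all sufficiently large $n$ of the same parity as $x_1+x_2$.
\end{lemma}

\begin{proof}
There are finitely many possible values of $(S_m,Y_m)$, so we may fix one. Let $\Phi_n(\theta):=\E[e^{\ii\theta\cdot(S_n-x)}\mid\F_m]$. By parity, $\Phi_n$ is invariant under translation by $(\pi,\pm\pi)$. Fourier inversion gives
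\[
v_n\,\P(S_n=x\mid\F_m)=\frac1{2\pi^2}\int_{|z_1|+|z_2|\le\pi\sqrt{v_n}}\operatorname{Re}\Phi_n(z/\sqrt{v_n})\dd z,
\]
where $\mathrm dz$ is Lebesgue measure. We have $|\Phi_n|\le2\|T_{(m,n]}\|$, and $|\theta|_*=|\theta|$ when $|\theta_1|+|\theta_2|\le\pi$. Apply Lemma~\ref{lem:decay} with a fixed large $j$, depending on $m$. The integrand is then bounded in absolute value by $C(1+|z|^2)^{-2}+C4^jv_n^{-2}$. The integral of the second term tends to zero, which proves the upper bound.

On the domain of integration $v_n^{-2}\le C(1+|z|^2)^{-2}$, so Fatou's lemma applies. For the lower bound it is therefore enough to show that, for fixed $z$,
\begin{equation}\label{eq:fatou}
\liminf_n\operatorname{Re}\Phi_n(z/\sqrt{v_n})\ge e^{-C|z|^2}.
\end{equation}
Let $b_0,b_1,\dots$ be the lengths of the pieces into which the runs cut $(m,n]$, where $b_0\ge0$ belongs to the run containing $m$. They are independent of $\F_m$. With $\theta=z/\sqrt{v_n}$,
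\[
\operatorname{Re}\Phi_n(\theta)=\E\Big[\cos\big(\theta\cdot(S_m-x+b_0Y_m)\big)\prod_{i\ge1}\phi(b_i\theta)\ \Big|\ \F_m\Big].
\]
By \eqref{eq:clock}, $\E\sum b_i^2\le Cv_n$. Let $e_{i,j}:=\prod_{i<l\le j}(1-p_l)$ be the probability that $i\le j$ lie in the same run. Counting triples of times in the same run, we get
\[
\E\sum_ib_i^3\le6\sum_{m<i\le j\le l\le n}e_{i,j}e_{j,l}\le\frac6{q_n}\,\E\sum_ib_i^2=o(v_n^{3/2}).
\]
So $\max_ib_i/\sqrt{v_n}\to0$ in probability. Consequently the cosine tends to $1$ in probability. By \eqref{eq:sigma}, the product is at least $\exp(-|z|^2\sum b_i^2/v_n)$ with probability tending to one. Jensen's inequality now gives \eqref{eq:fatou}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
We prove (ii) first. Put $A_k:=A\cap J_k$ and $\gamma_k:=2^{-k}\E R(A_k)$.

\medskip\noindent\underline{The case $\sum\gamma_k<\infty$}. Let $\mu_n$ be the probability that $n$ is the first time in $A_k$ at which the walk is at $x$. For large $k$ and $n\in A_k$, \eqref{eq:markov} and Lemma~\ref{lem:local} give
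\[
\sum_{l\le n}\mu_lu(l,n)=\P(S_n=x)\le C2^{-k}.
\]
Hence $U(\mu)\le C2^{-k}|\mu|$, and Lemma~\ref{lem:RU}(i) yields $|\mu|\le C\gamma_k$. But $|\mu|$ is the probability that $x$ is visited during $A_k$, so the Borel--Cantelli lemma applies.

\medskip\noindent\underline{The case $\sum\gamma_k=\infty$}. Let $\nu^k$ be the weight on $A_k$ given by Lemma~\ref{lem:RU}(ii), and set
\[
Z_k:=\sum_n\nu^k_n\1\{S_n=x\},\qquad F_k:=\sum_n\nu^k_ne^{\ii\theta\cdot S_n},\qquad f_k(\theta):=(\E|F_k|^2)^{1/2}.
\]
Then $f_k\le2^k\gamma_k$ and $\int_\T f_k^2\dd\theta=U(\nu^k)\le2^{k+1}\gamma_k$.

Let $j<k$ be large, and put $a:=\max J_j$ and $b:=\max J_{k-1}$. The function $\psi(y):=\E[F_ke^{-\ii\theta\cdot S_b}\mid Y_b=y]$ has norm at most $f_k$, because $Y_b$ is uniform. By the Markov property and the Cauchy--Schwarz inequality,
\[
|\E\overline{F_j}F_k|=\Big|\E\Big[\overline{F_j}\,e^{\ii\theta\cdot S_a}\,(T_{(a,b]}(\theta)\psi)(Y_a)\Big]\Big|\le f_j\,f_k\,\|T_{(a,b]}(\theta)\|.
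\]
Integrate over $\T$ and use Lemma~\ref{lem:decay}. For its first term we bound $f_jf_k$ pointwise, and for its second we apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:cross}
\sum_{l,n}\nu^j_l\nu^k_nu(l,n)\le C2^j\gamma_j\gamma_k+C4^{-(k-j)}2^{(j+k)/2}\sqrt{\gamma_j\gamma_k}.
\end{equation}
The bound also holds for $j=k$, since $U(\nu^k)\le2^{k+1}\gamma_k$.

Now fix $m$. By Lemma~\ref{lem:local}, \eqref{eq:markov} and \eqref{eq:cross}, for all sufficiently large $j\le k$,
\[
\E(Z_k\mid\F_m)\ge c\gamma_k,\qquad
\E(Z_jZ_k\mid\F_m)\le C\gamma_j\gamma_k+C2^{-3(k-j)/2}\sqrt{\gamma_j\gamma_k}.
\]
Given a large $k_1$, choose $k_2$ such that $\gamma:=\sum_{k=k_1}^{k_2}\gamma_k\ge1$. The variable $Z:=\sum_{k=k_1}^{k_2}Z_k$ has conditional mean at least $c\gamma$ and conditional second moment at most $C(\gamma^2+\gamma)$. So $\P(Z>0\mid\F_m)\ge c$. Since $k_1$ is arbitrary,
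\[
\P(S_n=x\text{ for infinitely many }n\in A\mid\F_m)\ge c .
\]
Here $c$ does not depend on $m$, so the event has probability one by L\'evy's zero--one law. This proves (ii).

\medskip
For (i), suppose first that $\sum2^{-k}\E R(J_k)$ converges. Then (ii) shows that every site is visited finitely often. If the series diverges, then it diverges for the even times or for the odd times, because $R$ is subadditive. By (ii), some site is then a.s.\ visited infinitely often. As $1$ is the only period, Theorem~\ref{thm:01} shows that all sites are.
\end{proof}

\begin{remark}[Using blocks of real time]\label{rem:blocks}
Let $D_k:=[2^k,2^{k+1})$, and suppose that $v_n\asymp2^kk^\beta$ on $D_k$ for some $\beta\ge0$. Then each $D_k$ meets boundedly many $J_i$, and conversely. Capacity is monotone and subadditive (Lemma~\ref{lem:cap}), so $\mathsf W(\N)$ is finite if and only if $\sum_k2^{-k}k^{-\beta}\Capa(D_k)$ is. The same applies to the expected range.\hfill$\diamond$
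\end{remark}

\begin{example}[Logarithmic rates]
Let $p_n\asymp(\ln n)^{-\beta}$ for $n\ge2$, with $\beta\ge0$. Then \eqref{D} and \eqref{N} hold, and $\lambda_n\asymp k^\beta$ on $D_k$. By Lemma~\ref{lem:cap}, the $k$th term of the series in Remark~\ref{rem:blocks} is of order $\min(k^{-\beta},k^{-1})$. So the walk is recurrent exactly when $\beta\le1$. For $\beta=1$, the case raised in \cite{EV}, the clock has the same order of growth as the primes; compare \cite{McKean,Erdos}.
\end{example}

\section{Failure of monotonicity}\label{sec:mono}

\subsection{A family with a single recurrent member}

Lowering the $p_n$ has two effects. The walk spreads out faster, which favors transience. It also revisits fewer sites, which favors recurrence. These are the two factors in each term of \eqref{eq:W}, and either one can prevail.

\begin{theorem}[Recurrence at one parameter value]\label{thm:mono}
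For $\alpha\in[0,2]$, $k\ge1$ and $2^k\le n<2^{k+1}$, let
\[
p^{(\alpha)}_n:=\begin{cases}k^{-2},&\text{if }n<2^k(1+1/k);\\k^{-\alpha},&\text{otherwise.}\end{cases}
\]
These sequences decrease as $\alpha$ increases. The walk is recurrent for $\alpha=1$ and strongly transient for every other $\alpha$. In particular, strong transience for $\{p_n\}$ does not imply strong transience for a sequence with $p_n'\le p_n$.
\end{theorem}

\begin{proof}
Each block $D_k$ consists of a ``cold'' stretch followed by a ``warm'' one. Condition \eqref{D} holds because $p_n\sqrt n\to\infty$. Condition \eqref{N} holds because the sequence is constant on each stretch, and all but finitely many stretches have at least two points.

On $D_k$ we have $\lambda_n\le2k^2$. Moreover, $\lambda_n\asymp1/p_n$ at distance more than $k^2$ from the ends of the stretches. So the clock advances by an amount of order $2^kk$ in the cold stretch, and of order $2^kk^\alpha$ in the warm one. Hence $v_n\asymp2^kk^{\max(1,\alpha)}$ on $D_k$.

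By Lemma~\ref{lem:cap}, the capacity of the cold stretch is at most $C2^k/k$, and that of the warm stretch is of order $2^k\min(1,k^{\alpha-1})$. The $k$th term of the series in Remark~\ref{rem:blocks} is therefore of order
\[
\frac{\min(1,k^{\alpha-1})}{k^{\max(1,\alpha)}}=k^{-1-|\alpha-1|}.
\]
The series diverges only for $\alpha=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

When the order of the variance is held fixed, the comparison in fact runs in the direction opposite to the one proposed in \cite{EV}.

\begin{corollary}[Reversed monotonicity]
Let $p_n'\le p_n$ be two sequences satisfying \eqref{D} and \eqref{N}, with walks $S'$ and $S$. If $\E|S_n'|^2=O(\E|S_n|^2)$ and $S$ is recurrent, then $S'$ is recurrent.
\end{corollary}

\begin{proof}
We have $\lambda'_n\ge\lambda_n$, so $\Capa'\ge\Capa$. By \eqref{eq:clock}, $v_n\le v_n'\le Cv_n$. Thus $J_k$ is covered by the sets $J_i'$ with $k\le i\le k+C$, and subadditivity gives $\mathsf W(\N)\le C\,\mathsf W'(\N)$.
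\end{proof}

\subsection{Both conditions are needed}\label{sec:sharp}

\begin{example}[Divergent series, transient walk]
For $n\in D_k$, $k\ge1$, let $p_n=1$ if $k$ divides $n$, and $p_n=n^{-1/3}$ otherwise. Then \eqref{D} holds and \eqref{N} fails. For large $n$, $\lambda_n-1$ is the distance from $n$ to the nearest time at which $p$ equals $1$. So $v_n\asymp2^kk$ on $D_k$, and a fixed fraction of the times in $D_k$ have $\lambda_n\ge k/4$. By Lemma~\ref{lem:cap}, $\Capa(D_k)\asymp2^k$, and thus $\mathsf W(\N)=\infty$.

Now cut $D_k$ into windows of length $w\asymp2^{k/4}$. With probability at least $1-C2^{-k/12}$, all updates in a given window occur at multiples of $k$. In that case, apart from its first and last run, the path in the window is a simple random walk magnified $k$ times. By \cite{DE}, its expected range is at most $Cw/\ln(w/k)+2k\le Cw/k$. Hence $\E R(D_k)\le C2^k/k$. By Proposition~\ref{prop:test} and Remark~\ref{rem:blocks}, the walk is strongly transient.
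\end{example}

The test applies to every non-lattice sequence with $p_n\ge n^{-\gamma}$, provided that $\gamma<1/2$. The next example shows that the exponent $1/2$ is optimal.

\begin{example}[Convergent series, recurrent walk]
Let $\gamma>1/2$. Choose $\beta\in(1/2,\min(\gamma,1))$, $\delta\in(1,2\beta)$ and a large integer $t_0$. Put $t_j:=\lceil t_0^{\,\delta^j}\rceil$ and $L_j:=\lceil t_j^\beta\rceil$. Let $p_n=n^{-\gamma}$ if $t_j<n<t_j+2L_j$ and $n\ne t_j+L_j$ for some $j$, and let $p_n=1$ otherwise.

The terms smaller than $1$ have a finite sum. So every interval of sufficiently large mass contains two consecutive terms equal to $1$, and \eqref{N} holds. For $n\ge t_j+L_j$ we have $v_n\ge cL_j^2$. Therefore
\[
\mathsf W(\N)\le2\sum_n1/v_n\le C+C\sum_jt_{j+1}/L_j^2<\infty.
\]

Fix $h$ with $\delta^h\ge2$. For large $j$, the following event has probability at least $4^{-h}/2$: for each $i\in(j-h,j]$, the interval $[t_i,t_i+2L_i)$ consists of two runs of length $L_i$ in opposite directions. Given this event, the position at time $t_j+2L_j-1$ is the sum of a vector of length $O(t_{j-h})=O(\sqrt{t_j})$ and at most $t_j$ simple random walk steps. So with probability at least $c$, this position is within $C\sqrt{t_j}$ of the origin.

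From there the walk makes at least $t_j^\delta/2$ simple random walk steps. By the local limit theorem, the expected number of visits to $\mathbf0$ in that many steps is at least $c\ln t_j$, while from $\mathbf0$ itself it is at most $C\ln t_j$. Hence $\mathbf0$ is visited during $[t_j,t_{j+1})$ with probability at least $c$, for all large $j$. The walk is therefore not strongly transient. Its only period is $1$, so it is recurrent by Theorem~\ref{thm:01}.
\end{example}

\section{Some open problems}\label{sec:open}

The results above leave the following questions unanswered.

\begin{problem}[Lattice sequences]
Under \eqref{D} alone, Proposition~\ref{prop:test} reduces recurrence to estimating the expected range. Is there an explicit estimate, with an arithmetic correction to the capacity, which remains valid when \eqref{N} fails?
\end{problem}

\begin{problem}[Random flights]
Consider the continuous-time model of \cite{BV} with directions uniform on the circle. There is no lattice obstruction in this model. Does the analog of Theorem~\ref{thm:main} hold under a diffusivity condition alone?
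\end{problem}

\begin{problem}[Number of returns]
In the recurrent case, for which sequences does the number of visits to the origin up to time $n$ have a limit law after normalization, and which laws arise?
\end{problem}

\section{Appendix}

We collect here the four technical lemmas used above.

\begin{lemma}[The clock and the variance]\label{lem:clock}
The inequalities \eqref{eq:clock} hold for every sequence.
\end{lemma}

\begin{proof}
Cut $[1,n]$ from the right into shortest intervals of $p$-mass at least $1$. There is no remainder, because $p_1=1$. Each such interval $I$ has $p(I)<2$, and $\lambda_i\le|I|$ for $i\in I$. If $I$ contains $N_I$ updates, then $\E^\eta|S_n|^2\ge\sum_I|I|^2/(1+N_I)$ by the Cauchy--Schwarz inequality. Jensen's inequality gives $\E|S_n|^2\ge\sum_I|I|^2/3\ge v_n/3$.

For the second bound, cut $(m,n]$ from the left in the same way into $I_1,I_2,\dots$, where the last interval may be a remainder of mass less than $1$. For $i\in I_a$ and $j\in I_b$, the number $\E(Y_i\cdot Y_j)$ is the probability that $i$ and $j$ are in the same run, which is at most $e^{1-|a-b|}$. Hence $\E|S_n-S_m|^2\le C\sum_a|I_a|^2$. If $I_a=[s,t]$, then $p([s,t-1])<1$, so $\lambda_i\ge1+\min(i-s,t-i)$ for $i\in I_a$. Thus $\sum_{i\in I_a}\lambda_i\ge|I_a|^2/4$, and the bound follows.
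\end{proof}

\begin{lemma}[Contraction]\label{lem:contr}
Let $I=(m,n]$ and $p(I)\le M$. Let $\pi_{ij}\ge0$ be given for $i<j$ in $I$, with $\sum_j\pi_{ij}\le p_i$ and $\sum_i\pi_{ij}\le p_j$. Then
\[
\|T_I(\theta)\|\le\exp\Big(-c\sum_{i<j}\pi_{ij}\,\sigma\big((j-i)\theta\big)^2\Big),
\]
where $c>0$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the constant functions, and let $D$ be multiplication by $e^{\ii\theta\cdot y}$, which is unitary. Given $f$, define
\[
g_n:=Df,\qquad g_{i-1}:=D\big((1-p_i)g_i+p_i\Pi g_i\big),\qquad\eps_i:=\|g_i-\Pi g_i\|\qquad(i\in I).
\]
Then $g_m=DT_If$ and $\|g_i\|^2-\|g_{i-1}\|^2=(1-(1-p_i)^2)\eps_i^2$. Hence
\[
\delta:=\|f\|^2-\|T_If\|^2\ge\sum_{i\in I}p_i\eps_i^2 .
\]
Also $\|g_{l-1}-Dg_l\|=p_l\eps_l$. So for $i<j$ in $I$ and $a:=j-i$, we have $\|g_i-D^ag_j\|\le\sum_lp_l\eps_l\le\sqrt{M\delta}$. It follows that
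\[
\sigma(a\theta)\|\Pi g_j\|=\|(1-\Pi)D^a\Pi g_j\|\le\eps_i+\eps_j+\sqrt{M\delta}.
\]
Since $\|T_If\|\le\|g_j\|\le\|\Pi g_j\|+\eps_j$, we get $\sigma(a\theta)\|T_If\|\le\eps_i+2\eps_j+\sqrt{M\delta}$. Square this, multiply by $\pi_{ij}$ and sum. If $\Sigma$ denotes the sum in the statement, the result is $\Sigma\|T_If\|^2\le3(5+M^2)\delta$. Thus $\|T_I\|^2\le(1+\Sigma/(15+3M^2))^{-1}$. As $\Sigma\le M$, this is the claimed bound.
\end{proof}

The next lemma is the computation behind Esseen's proof \cite{Esseen} of the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{lem:KR}
Let $c,w>0$, and let $\zeta_i$ be finitely many random variables with $\zeta_i\ge\ell_i>0$. Then
\[
\int_{|t|\le\pi/(2w)}\exp\Big(-c\sum_i\E\sin^2(\zeta_it)\Big)\dd t\le C\Big(w^2+\sum_i\min(\ell_i,w)^2\Big)^{-1/2},
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
The integral is at most $\pi/w$, so it suffices to bound it by $C\Sigma^{-1/2}$ when $\Sigma:=\sum_i\min(\ell_i,w)^2>0$. Put $s_i:=\min(\ell_i,w)^2/\Sigma$. These numbers add up to $1$, so by convexity the integrand is at most $\sum_is_i\,\E\exp(-c\sin^2(\zeta_it)/s_i)$. The integral of $\exp(-c\sin^2x/s_i)$ over one period is at most $C\sqrt{s_i}$. Substituting $x=\zeta_it$, we get
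\[
\int_{|t|\le\pi/(2w)}e^{-c\sin^2(\zeta_it)/s_i}\dd t\le\frac{C\sqrt{s_i}}{\zeta_i}\Big(1+\frac{\zeta_i}w\Big)\le\frac{2C\sqrt{s_i}}{\min(\ell_i,w)}=2C\,\Sigma^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Standard bounds on capacity]\label{lem:cap}
Capacity is monotone and subadditive, and $\Capa(A)\le|A|$. Moreover:
\begin{itemize}
\item[(i)] if $|A|=N\ge2$ and $\lambda_n\ge h$ for all $n\in A$, then $\Capa(A)\ge cN\min(1,h/\ln N)$;
\item[(ii)] if $L\ge2$ and $|v_m-v_n|\le L$ for all $m,n\in A$, then $\Capa(A)\le CL/\ln L$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, $\Capa(A)$ is the maximum of $2|\mu|-\En(\mu)$ over weights on $A$. Since $\En(\mu+\nu)\ge\En(\mu)+\En(\nu)$, this gives subadditivity, and monotonicity is clear. The bound $\Capa(A)\le|A|$ follows from $\En(\mu)\ge\|\mu\|^2$.

In (i), the points $v_n$, $n\in A$, are at least $h$ apart. So $\En(\1_A)\le N(1+2(1+\ln N)/h)$.

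In (ii), for each $r\in\D$ with $r\le L$, cover these points by at most $2L/r$ disjoint intervals of length $r$. The Cauchy--Schwarz inequality gives $\sum_{m,n}\mu_m\mu_n\1\{|v_m-v_n|<r\}\ge r|\mu|^2/(2L)$. Divide by $r$ and sum over these $r$. As $\sum_{r\in\D}r^{-1}\1\{d<r\}\le2/(1+d)$ for integers $d\ge0$, we obtain $\En(\mu)\ge c|\mu|^2(\ln L)/L$.
\end{proof}

\end{document}
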